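\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\jy}{\langle y\rangle}
\allowdisplaybreaks

\begin{document}
\title{Finite-time blow-up for the Stokes approximation of
compressible flows in dimensions five and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that strong solutions of the Stokes approximation of the
compressible Navier-Stokes equations in $\R^N$, with pressure
$A\rho^\gamma$, can blow up in finite time whenever $N>4+2/\gamma$.
The solutions are unforced and have finite mass and energy, and their
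density becomes unbounded in a self-similar way. Next, we show that the
initial pressure and velocity can be taken $C^\infty$ if $N\geq5$ and
$\gamma$ is large, or if $N$ is large and $\gamma\geq1$ is arbitrary.
Finally, we show that a spherically symmetric self-similar profile
exists only if $N>4+2/\gamma$.
\end{abstract}

\section{Introduction}
We study the Stokes approximation of the compressible Navier-Stokes
equations,
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\
u_t+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\dv u,
\end{array}\right.
\end{equation}
for $x\in\R^N$ and $t>0$, together with the conditions
\begin{equation}\label{data}
(\rho,u)\to0\ \textrm{ as }|x|\to\infty,\qquad
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
The unknowns are the density $\rho\geq0$ and the velocity $u$. The
pressure is $P=A\rho^\gamma$ with $A>0$ and $\gamma\geq1$, and the
constant viscosities satisfy $\mu>0$ and $2\mu+\lambda>0$.

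For $N=2$, this system has global strong solutions for large data
\cite{VK,Lions,LKU,LX}. For $N\geq3$ the energy is supercritical, and
as far as we know it has been open, in every such dimension, whether a
strong solution of the Cauchy problem can break down. We show that it
can, in every dimension $N\geq5$.

\begin{defn}
A solution of (\ref{sys})--(\ref{data}) on $[0,T)$ is called strong if,
for some $q>N$ and all $T'<T$,
$$
\rho\in L^\infty(0,T';L^1\cap W^{1,q}),\qquad
u\in C([0,T'];L^2)\cap L^q(0,T';W^{2,q}).
$$
\end{defn}
Strong solutions are unique, by the usual $L^2$ estimate for the
difference of two solutions.

Our flows are spherically symmetric, so the viscous term equals
$(2\mu+\lambda)\Delta u$. After rescaling $x$, $u$ and $\rho$, we assume
throughout that $2\mu+\lambda=A=1$. The functions
\begin{equation}\label{ss}
P=\frac{Q(y)}{1-t},\qquad u=\frac{U(y)}{\sqrt{1-t}}\frac{x}{|x|},
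\qquad y=\frac{|x|}{\sqrt{1-t}},
\end{equation}
solve (\ref{sys}) for $x\neq0$ exactly when, for some constant $c$,
\begin{equation}\label{prof}
D=Q-c+\frac{yU}{2},\qquad v\,yQ'=-(1+\gamma D)Q,
\end{equation}
where
$$
D=U'+\frac{N-1}{y}U,\qquad v=\frac12+\frac Uy .
$$

\begin{defn}
A profile is a solution $(Q,U)\in C([0,\infty))\times C^1([0,\infty))$
of (\ref{prof}) which is smooth for $y>0$ and satisfies $U(0)=0$,
$Q(y)>0$ for $y>0$, and $(Q,U)\to0$ as $y\to\infty$.
\end{defn}

Our main result reads as follows.

\begin{thm}\label{T1}
Assume that $\gamma\geq1$ and
\begin{equation}\label{cond}
N>4+\frac2\gamma .
\end{equation}
Then there are spherically symmetric data $(\rho_0,u_0)$, smooth for
$x\neq0$, with $P(\rho_0)\in C^1$ rapidly decreasing and $u_0\in C^2_c$,
for which (\ref{sys})--(\ref{data}) has a strong solution on $[0,1)$ with
\begin{equation}\label{rate}
C^{-1}(1-t)^{-1/\gamma}\leq\|\rho(\cdot,t)\|_{L^\infty}
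\leq C(1-t)^{-1/\gamma}.
\end{equation}
More precisely, for some profile $(Q,U)$ and some $\alpha>0$,
\begin{equation}\label{conv}
\sup_x\Big(|(1-t)P-Q(y)|+\Big|\sqrt{1-t}\,u-U(y)\frac x{|x|}\Big|\Big)
\leq C(1-t)^\alpha .
\end{equation}
\end{thm}

\begin{rem}
Condition (\ref{cond}) covers $N=5$ with $\gamma>2$, $N=6$ with
$\gamma>1$, and $N\geq7$ with every $\gamma\geq1$.
\end{rem}

In Theorem \ref{T1} the density vanishes at the origin and nowhere else.
Near the origin, $P(\rho_0)$ is comparable to $|x|^k$ with $k$ close
to $2$. The next theorem shows that the breakdown is not due to the
limited smoothness of $|x|^k$.

\begin{thm}\label{T2}
For each $N\geq5$ there is $\gamma_N\geq1$, with $\gamma_N=1$ for all
large $N$, such that for $\gamma\geq\gamma_N$ the data in Theorem
\ref{T1} can be chosen with $P(\rho_0)$ in the Schwartz class and
$u_0\in C_c^\infty$. In this case $(P,u)\in C^\infty(\R^N\times[0,1))$.
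\end{thm}

In particular, isothermal flows in high dimensions can blow up from
$C^\infty$ density and velocity. Our last theorem shows that
(\ref{cond}) is the exact range of this mechanism.

\begin{thm}\label{T3}
Let $N\geq3$ and $\gamma\geq1$. A profile exists if and only if
(\ref{cond}) holds.
\end{thm}

\begin{rem}
We do not settle the regularity problem for $N=3$ or $N=4$. In these
dimensions, Theorem \ref{T3} only excludes singularities of the form
(\ref{ss}) given by a profile. We also do not know whether the vacuum
point can be avoided.
\end{rem}

The proof starts from the explicit, unbounded solution $Q=py^2$,
$U=-2py$ of (\ref{prof}), where $p=1/(\gamma N+2)$. Under (\ref{cond}),
this solution repels its neighbours as $y\to\infty$. In Section
\ref{S2} we use the order of vanishing $k$ as a shooting parameter and
find a neighbour which decays. In Section \ref{S3} we keep $k=2$ and
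count oscillations instead.

A profile has infinite energy, since $U\sim2c/y$, so it has to be cut
off. To control the resulting error we use the effective viscous flux
$F=\dv u-P$. For a potential flow $u=\nabla\psi$ one has $F=\psi_t$, and
the mass equation becomes
\begin{equation}\label{flux}
(\partial_t+u\cdot\nabla)(\ln\rho+\psi)+P=|u|^2 .
\end{equation}
No derivative of $u$ appears here. In Section \ref{S4} we deduce that
the linearized flow around a profile is a contraction up to a compact
operator. In Section \ref{S5} we remove the finitely many unstable modes
by a degree argument. The necessity of (\ref{cond}) is proved in Section
\ref{S6}.

Let us recall the earlier work on (\ref{sys}). Vaigant and Kazhikhov
\cite{VK} obtained global solutions for plane potential flows. The
two-dimensional theory was developed by Lions \cite[Chapter 8]{Lions}
and by Lu, Kazhikhov and Ukai \cite{LKU}. Li and Xin \cite{LX} proved
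that in two dimensions the density is bounded uniformly in time, while
a vacuum point can force unbounded growth of its gradient as
$t\to\infty$. In $\R^3$, large helically symmetric solutions are global
\cite{GJL}. For the compressible Navier-Stokes equations themselves,
implosions were constructed by Merle, Rapha\"el, Rodnianski and Szeftel
\cite{MRRS}; see also \cite{BCG}. Those solutions follow an Euler
profile and the viscosity is a perturbation, whereas here it enters at
leading order. Euler implosions whose pressure vanishes at the centre
appear in the work of Chen, Shkoller and Vicol \cite{CSV}.

Several of our tools are borrowed. Identity (\ref{flux}) underlies the
two-dimensional theory \cite{VK,Lions}, and the use of $F$ along particle
paths follows Hoff \cite{Hoff}. The explicit solution is an analogue of
Kidder's homogeneous compression \cite{Kidder}. The oscillation count
imitates the treatment of the supercritical heat equation in
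\cite{Troy,BQ}. Cutting off a profile and then choosing the unstable
modes topologically is the strategy used in \cite{MRRS}.

\section{Self-similar profiles}\label{S2}
We assume (\ref{cond}) in Sections \ref{S2}--\ref{S5}. A dot stands for
$y\,d/dy$, and $\jy=(1+y^2)^{1/2}$. Put
$$
p=\frac1{\gamma N+2},\qquad \theta=\frac N2-\frac1\gamma,\qquad
v_0=\frac12-2p=\gamma\theta p,\qquad b=\frac12-\frac1\theta .
$$
Condition (\ref{cond}) says that $\theta>2$. Thus $0<b<\frac12$ and
$\frac14<v_0<\frac12$. Introduce $(\sigma,h)$ and $\varepsilon$ by
$$
U=-2p\sigma y,\qquad v=\frac12-2p\sigma,\qquad
Q=py^2e^h\Big(\frac{v_0}v\Big)^\gamma,\qquad c=2Np(1+\varepsilon).
$$
Since $D=-2p(N\sigma+\dot\sigma)=\dot v+Nv-N/2$, the system (\ref{prof})
in the region $v>0$ is equivalent to
\begin{equation}\label{ode}
\left\{\begin{array}{l}
\displaystyle\dot\sigma=N(1+\varepsilon-\sigma)
+\frac{y^2}2\Big(\frac{v_0}v\Big)^\gamma\big(\Lambda(\sigma)-e^h\big),\\[2mm]
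\displaystyle\dot h=\Psi(\sigma):=\frac{2(\sigma-1)}{v},
\end{array}\right.
\end{equation}
where $\Lambda(\sigma)=\sigma(v/v_0)^\gamma$. We have $\Lambda(0)=0$,
$\Lambda(1)=1$ and
\begin{equation}\label{Lam}
\Lambda'(\sigma)\geq\Big(\frac{v_0}v\Big)^\gamma\Lambda'(\sigma)
=1-\frac{2\gamma p\sigma}{v}\geq2b\qquad\textrm{for }\sigma\leq1 .
\end{equation}
The explicit solution is $(\sigma,h)\equiv(1,0)$, with $\varepsilon=0$.

\begin{lem}\label{L1}
Let $a\in\R$, and let $|\varepsilon|$ be so small that
$k:=2+\Psi(1+\varepsilon)\in(\frac74,\frac94)$. Then (\ref{ode}) has a
solution on $(0,\infty)$ with $v>0$ and
$$
\sigma=1+\varepsilon+O(y^{3/2}),\qquad h=(k-2)\ln y+a+O(y^{3/2})
\qquad(y\to0).
$$
It is $C^1$ in $(\varepsilon,a)$, and the expansions may be
differentiated in these parameters. If $\varepsilon=0$, it is an analytic
function of $y^2$ near $0$.
\end{lem}
\begin{proof}
Denote the two remainders by $\tilde\sigma$ and $\tilde h$. We must solve
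\begin{align*}
\tilde\sigma(y)&=\frac1{2y^N}\int_0^yr^{N+1}
\Big(\sigma-r^{k-2}e^{a+\tilde h}\Big(\frac{v_0}v\Big)^\gamma\Big)dr,\\
\tilde h(y)&=\int_0^y\big(\Psi(\sigma)-\Psi(1+\varepsilon)\big)\frac{dr}r .
\end{align*}
Insert the second equation into the first, and use the norm
$\sup_{y\leq y_0}y^{-3/2}|\tilde\sigma|$. On the unit ball, the resulting
map and its Lipschitz constant are $O(y_0^{1/4})$. The map is $C^1$ in
the parameters, since $\partial_\varepsilon$ only produces a factor
$\ln r$. This gives the local solution. For $\varepsilon=0$, the same
iteration works for holomorphic functions of $y^2$.

Since $\Psi>-1/p$, the function $h$ is bounded below on bounded
subintervals of $[y_0,\infty)$. Hence $\dot\sigma<0$ whenever $v$ is
small, and $v$ stays away from $0$ on such an interval. Then $h$ is
bounded there and $|\dot\sigma|\leq C(1+|\sigma|)$. So the solution is
global.
\end{proof}

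The next lemma identifies the solutions which decay.

\begin{lem}\label{L2}
Suppose that a solution from Lemma \ref{L1} has $\sigma$ bounded and
$\sigma\leq1$ for large $y$, and does not tend to $(1,0)$ as
$y\to\infty$. Then $(Q,U)$ is a profile. With $K=yQ'/Q$ and some
$v_*\in(0,\frac12]$, it satisfies
\begin{equation}\label{b1}
v\geq v_*,\qquad Q\leq Cy^k\jy^{-k-2},\qquad
|U/y|+|y(U/y)'|\leq C\jy^{-2},
\end{equation}
\begin{equation}\label{b2}
|f|+\jy|f'|\leq C\qquad\textrm{for }f=v,\ K,\ yU,\ Q .
\end{equation}
\end{lem}
\begin{proof}
For large $y$, the function $h$ is nonincreasing, and
$m=\Lambda(\sigma)-e^h$ is bounded. By (\ref{Lam}),
$\dot m=\beta_0(y)y^2m+O(1)$ with $\beta_0\geq b$. If $y^2|m|$ exceeded a
large constant at some large $y$, then $|m|$ would increase without bound.
Hence $m=O(y^{-2})$.

As $e^h$ converges, $\sigma$ has a limit $\sigma_\infty\leq1$. The value
$\sigma_\infty=1$ would force $h\to0$, which is excluded. So $\dot h$ has
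a negative limit, $e^h\to0$, $\sigma_\infty=0$ and $\dot h\to-4$. This
gives in turn $e^h=O(y^{-3})$, $\sigma=O(y^{-2})$,
$\dot h=-4+O(y^{-2})$ and $Q=O(y^{-2})$. The first equation of
(\ref{prof}) now yields
$$
U=y^{1-N}e^{y^2/4}\int_y^\infty(c-Q)r^{N-1}e^{-r^2/4}dr
=\frac{2c}y+O(y^{-3}),
$$
so $D=O(y^{-2})$. The stated bounds follow from this, from Lemma
\ref{L1}, and from the identities
$$
yv'=D-\frac{NU}y,\quad (yU)'=yD-(N-2)U,\quad
K=-\frac{1+\gamma D}v,\quad D'=\frac{QK}y+\frac{(yU)'}2 .\qedhere
$$
\end{proof}

We next linearize at the explicit solution. Let $(\xi,\eta)$ be the
derivative of $(\sigma,h)$ with respect to the parameters at $(0,0)$,
in the direction $(\varepsilon,a)$. Then
$$
\dot\xi=N(\varepsilon-\xi)+\frac{y^2}2(2b\xi-\eta),\qquad
\dot\eta=\frac{2\xi}{v_0}.
$$
With $\zeta=by^2/2$, $\beta=N/2+1$ and $\ell=1/(2bv_0)>2$, this reads
\begin{equation}\label{kum}
\zeta\eta_{\zeta\zeta}+(\beta-\zeta)\eta_\zeta+\ell\eta
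=\frac{N\varepsilon}{2v_0\zeta}.
\end{equation}
The regular solution of the homogeneous equation is Kummer's function
$M(\zeta)={}_1F_1(-\ell;\beta;\zeta)$. We need three classical facts
\cite[\S\S13.2, 13.7, 13.9, 13.10]{DLMF}:
\begin{itemize}
\item[(K1)] $e^{-\zeta}(|M|+|M_\zeta|)=O(\zeta^{-\beta-\ell})$ as
$\zeta\to\infty$;
\item[(K2)] $e^{-\zeta}M={}_1F_1(\beta+\ell;\beta;-\zeta)$, and its
Mellin transform at $\beta-1$ is
$$
\int_0^\infty\zeta^{\beta-2}e^{-\zeta}M\,d\zeta
=\frac{\Gamma(\beta-1)\Gamma(\beta)\Gamma(\ell+1)}{\Gamma(\beta+\ell)}>0;
$$
\item[(K3)] $M_\zeta=-\frac\ell\beta\,{}_1F_1(1-\ell;\beta+1;\zeta)$ has
$\lceil\ell-1\rceil\geq2$ positive zeros, all simple.
\end{itemize}

\begin{prop}\label{P1}
There is a profile satisfying (\ref{b1})--(\ref{b2}) with
$k\in(\frac74,\frac94)$.
\end{prop}
\begin{proof}
Multiplying (\ref{kum}) by $\zeta^{\beta-1}e^{-\zeta}M$ and integrating,
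we get
$$
\zeta^\beta e^{-\zeta}(M\eta_\zeta-M_\zeta\eta)
=\frac{N\varepsilon}{2v_0}\int_0^\zeta r^{\beta-2}e^{-r}M(r)\,dr .
$$
Since $\eta_\zeta=\xi/(v_0\zeta)$, (K1) and (K2) give
$|\varepsilon|\leq\frac12(|\xi(Y)|+|\eta(Y)|)$ for every large $Y$. If
$\xi(Y)=\eta(Y)=0$, then $\varepsilon=0$, so $(\xi,\eta)\equiv0$ and
$a=0$. Hence $(\varepsilon,a)\mapsto(\sigma,h)(Y)$ is a diffeomorphism
from a neighbourhood of $(0,0)$ onto a neighbourhood of $(1,0)$, and
after shrinking these we have
\begin{equation}\label{eps}
|\varepsilon|\leq|1-\sigma(Y)|+|1-e^{h(Y)}| .
\end{equation}

For small $\delta>0$, consider the arc of solutions with
$$
1-e^{h(Y)}=\delta,\qquad 0\leq b(1-\sigma(Y))\leq\delta .
$$
We follow them for $y\geq Y$ in the region
$\mathcal T=\{0\leq b(1-\sigma)\leq1-e^h\}$. In this proof, $C$ is
independent of $Y$ and $\delta$. While a solution stays in $\mathcal T$,
we have $1-1/b\leq\sigma\leq1$, and $h$ is nonincreasing. So
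$1-e^h\geq\delta$, and $|\varepsilon|\leq C(1-e^h)$ by (\ref{eps}). On the
side $\sigma=1$,
$$
\dot\sigma\geq(y^2/2-C)(1-e^h).
$$
On the side $b(1-\sigma)=1-e^h$, (\ref{Lam}) gives
$\Lambda(\sigma)-e^h\leq-(1-e^h)$, and therefore
$$
y\frac d{dy}\big(b(1-\sigma)-(1-e^h)\big)\geq(y^2/C-C)(1-e^h).
$$
Fix $Y$ so large that both right hand sides are positive, and then fix
$\delta$. Every exit from $\mathcal T$ is transversal. Thus the
solutions which exit through the two sides form disjoint open subsets
of the arc, each containing an endpoint. By connectedness, some solution
stays in $\mathcal T$ for all $y\geq Y$. It has $e^h\leq1-\delta$ there,
so Lemma \ref{L2} applies.
\end{proof}

\section{Smooth profiles}\label{S3}
\begin{prop}\label{P2}
Suppose that either $N\geq5$ and $\gamma$ is large depending on $N$, or
$N$ exceeds an absolute constant and $\gamma\geq1$. Then Lemma \ref{L2}
applies to a solution with $\varepsilon=0$.
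\end{prop}
\begin{proof}
We take $\varepsilon=0$ and $a<0$. Near the origin,
$$
\sigma=1+\frac{1-e^a}{2N+4}y^2+O(y^4)>1 .
$$
At a positive zero of $\sigma-1$ we have $\dot\sigma=\frac12y^2(1-e^h)$.
This does not vanish, because $(1,0)$ is a constant solution. So all
such zeros are simple.

\emph{Step 1: $\sigma-1$ has a first positive zero $y_1$.} Otherwise
$1<\sigma<1/(4p)$, and $h$ increases to a limit $h_\infty$. If
$h_\infty=\infty$, then $\dot\sigma\to-\infty$, which is impossible. So
$\int^\infty(\sigma-1)\,dy/y<\infty$ and $\liminf\sigma=1$. Consider
points where $y$ is large and $\sigma$ is close to $1$. If $h_\infty>0$,
then $\dot\sigma\leq-y^2/C$ there, and $\sigma$ reaches $1$. If
$h_\infty\leq0$, then $\dot\sigma\geq(by^2/2-N)(\sigma-1)>0$ there, which
contradicts $\liminf\sigma=1$. Thus $y_1$ exists, and $h(y_1)>0$.

\emph{Step 2: shooting.} Let $\mathcal A_+$ be the set of $a<0$ for which
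$\sigma-1$ has a second positive zero. Let $\mathcal A_-$ be the set of
$a<0$ for which there is $y>y_1$ with
\begin{equation}\label{run}
\sigma<1\ \textrm{ on }(y_1,y],\qquad y^2>2N,\qquad
(y^2-2N)\sigma(y)<-2N .
\end{equation}
Both sets are open. They are disjoint, since the inequality
$\dot\sigma\leq N+(y^2/2-N)\sigma$ shows that (\ref{run}) persists as $y$
increases.

Suppose that $a$ belongs to neither set. Then $\sigma<1$ on
$(y_1,\infty)$ and $\sigma$ is bounded. If $(\sigma,h)$ tended to
$(1,0)$, the decreasing function $h$ would be positive on
$(y_1,\infty)$. Then (\ref{Lam}) would give
$\dot\sigma\leq(N-y^2/C)(1-\sigma)<0$ for large $y$, a contradiction.
Hence Lemma \ref{L2} applies, and it suffices to show that both sets are
nonempty.

As $a\to0$ we have $(\sigma-1)/a\to v_0\zeta M_\zeta$. By (K3),
$\mathcal A_+$ contains all small $a<0$.

\emph{Step 3: the limit $a\to-\infty$.} The function
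$\sigma_*(y)={}_1F_1(1;\beta;y^2/4)$ solves
$\dot\sigma_*=N+(y^2/2-N)\sigma_*$. It depends only on $N$ and increases
from $1$ to $\infty$. Define $Y$ and $\sigma_1$ by
$$
\sigma_*(Y)=\frac3{16p},\qquad\sigma_1=\frac1{4p(\gamma+1)} .
$$
Then $1<\sigma_1<\sigma_*(Y)$. By comparison, $\sigma\leq\sigma_*$. So on
$(0,Y]$ we have $v\geq\frac18$, $h\leq a+C(N,\gamma)$, and consequently
$\sigma_*-\sigma=O(e^a)$. For very negative $a$ it follows that $y_1>Y$
and $\sigma(Y)>\sigma_1$. Hence $\sigma=\sigma_1$ and $\dot\sigma\leq0$ at
some point of $(Y,y_1)$. We evaluate (\ref{ode}) at this point and use
that $h$ increases on $(0,y_1)$. This gives
\begin{equation}\label{h1}
e^{h(y_1)}\geq\Lambda(\sigma_1)\Big(1-\frac{2N}{Y^2}\Big),\qquad
\Lambda(\sigma_1)=\sigma_1\Big(\frac\gamma{\gamma+1}\Big)^\gamma
(1-4p)^{-\gamma}.
\end{equation}
We shall also use that, for $\sigma\leq1$,
\begin{equation}\label{el}
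(v_0/v)^\gamma\geq e^{-2(1-\sigma)/\theta},\qquad
|\dot h|\leq8(1-\sigma).
\end{equation}
Below, the length of an interval is measured in the variable $\ln y$.

\textbf{Case 1.} Let $N\geq5$ be fixed and $\gamma\to\infty$. Then
$Y\to\infty$ and $\Lambda(\sigma_1)\to\frac N4e^{4/N-1}>1$. So
$e^{h(y_1)}\geq1+2d$ for large $\gamma$, with $d=d(N)>0$. For $y\geq y_1$,
as long as $|\sigma|\leq1$ and $e^h\geq1+d$, we have
$$
\dot\sigma\leq2N-\frac{dY^2}{2e^2},\qquad|\dot h|\leq16 .
$$
Hence $\sigma$ decreases to $-1$ within an interval of length
$O(Y^{-2})$, before $e^h$ can fall to $1+d$. Since $Y^2>4N$, (\ref{run})
holds at that point.

\textbf{Case 2.} Let $N$ be large and $\gamma\geq1$. Here $C$ denotes
absolute constants. For $y^2\leq2N-2\sqrt N$ we have
$\dot\sigma_*\leq N-\sqrt N\sigma_*$, so $\sigma_*\leq\sqrt N$. The
interval $|y^2-2N|\leq2\sqrt N$ has length $O(N^{-1/2})$, and on it
$\dot\sigma_*\leq N+\sqrt N\sigma_*$, so $\sigma_*\leq C\sqrt N$. As
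$\sigma_*(Y)\geq3N/16$, we get $Y^2\geq2N+2\sqrt N$. Also
$\Lambda(\sigma_1)\geq N/(8e)$, so (\ref{h1}) gives
$e^{h(y_1)}\geq\sqrt N/C$.

For $y\geq y_1$, as long as $-2\sqrt N\leq\sigma\leq1$ and $e^h\geq4$,
(\ref{el}) gives $(v_0/v)^\gamma\geq\frac12$ and
$$
\dot\sigma\leq N+(y^2/2-N)\sigma-y^2\leq-N,\qquad|\dot h|\leq24\sqrt N .
$$
So $\sigma$ decreases to $-2\sqrt N$ within an interval of length at most
$3/\sqrt N$. Meanwhile $h$ drops by at most $72$, so $e^h\geq4$ remains
true for large $N$. At the end of this interval, (\ref{run}) holds.
\end{proof}

\section{A priori estimates}\label{S4}
In this section $(Q,U)$ is a fixed profile given by Lemma \ref{L2}. Put
$s=-\ln(1-t)$, and look for a solution of (\ref{sys}) in the form
\begin{equation}\label{ans}
P=\frac{Q(y)e^{g(y,s)}}{1-t},\qquad
u=\Big(\frac{U(y)}y+W(y,s)\Big)\frac x{1-t}.
\end{equation}
With $H(g)=e^g-1$ and $\mathcal Df=f_y/y$, the equations are
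\begin{align}
g_s+(v+W)yg_y&=-KW-\gamma(NW+yW_y),\label{g}\\
W_s+W+\frac y2W_y-W_{yy}-\frac{N+1}yW_y&=-\mathcal D(QH(g)).\label{W}
\end{align}
Let $\chi=\chi[W]=\int_0^yrW\,dr$. Multiplying (\ref{W}) by $y$ and
integrating, we express the perturbation of the effective viscous flux as
$$
NW+yW_y-QH(g)=\chi_s+\frac{y^2}2W+NW(0,s).
$$
Thus, given (\ref{W}), equation (\ref{g}) is equivalent to the following
form of (\ref{flux}) for $z=g+\gamma\chi$:
\begin{equation}\label{z}
z_s+(v+W)yz_y=G:=-\gamma QH(g)+(\gamma yU-K)W-\gamma NW(0,s)+\gamma y^2W^2 .
\end{equation}
This equivalence holds for any function $H$. From now on, $H$ is a fixed
smooth nondecreasing function with $H'$ and $H''$ bounded, and with
$H(g)=e^g-1$ for $g\leq1$. We check in Section \ref{S5} that our solution
satisfies $g\leq1$.

The unknown is $Z=(z,W)$, and $g$ always means $z-\gamma\chi[W]$. Let
$[\,\cdot\,]_\alpha$ be the H\"older seminorm on $[0,\infty)$, and set
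\begin{align*}
|z|_0&=|z(0)|+\sup y^{-1/2}|z-z(0)|,&
|W|_0&=\sup\jy^{3/2}|W|+[W]_{1/2},\\
|z|_1&=|z(0)|+\sup y^{1/2}|z_y|,&
|W|_1&=\sup\jy^{3/2}(|W|+|W_y|).
\end{align*}
Let $X_i$ be the Banach space of continuous pairs with
$|Z|_i=|z|_i+|W|_i<\infty$, where derivatives are weak derivatives. Then
$X_1\subset X_0$. We have $y^{1/2}|\chi_y|\leq|W|_0$, and hence
$|g|\leq C\jy^{1/2}|Z|_0$. For the source in (\ref{W}) we use the norm
$\|f\|_*=\sup y^{-7/4}\jy^{11/4}|f|$. By (\ref{b1}),
\begin{equation}\label{star}
\|Qf\|_*\leq C\sup\jy^{-1}|f| .
\end{equation}

We work on an interval $0\leq s\leq L$, where $L\geq1$ will be large.
Constants which depend on $L$ are written $C_L$. Regard $W$ as a radial
function on $\R^{N+2}$. The semigroup of the left hand side of (\ref{W})
is then
$$
S(s)W=e^{-s}\big(e^{(1-e^{-s})\Delta}W\big)(e^{-s/2}\,\cdot\,).
$$

\begin{lem}\label{L3}
For $0<s\leq L$ and $i=0,1$, we have
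$$
|S(s)W|_i\leq Ce^{-s/4}|W|_i,\qquad|S(s)W|_1\leq C_Ls^{-1/2}|W|_0,
$$
$$
\sup\jy^2|S(s)\mathcal Df|+[S(s)\mathcal Df]_{3/4}
\leq C_Ls^{-7/8}\|f\|_*,
$$
$$
|S(s)\mathcal Df|_1\leq C_L\min\{s^{-1}\|f\|_*,\ s^{-5/8}\|yf_y\|_*\}.
$$
\end{lem}
\begin{proof}
Let $\tau\leq1$, $m\geq0$ and $\omega\in\{0,\frac14\}$. If
$|\phi|\leq y^{-\omega}\jy^{\omega-m}$, the Gaussian kernel gives
$|\nabla^je^{\tau\Delta}\phi|\leq C\tau^{-(j+\omega)/2}\jy^{-m}$. Since
$e^{-s}\langle e^{-s/2}y\rangle^{-3/2}\leq e^{-s/4}\jy^{-3/2}$, the first
line follows. With $\mathbf y$ the variable of $\R^{N+2}$, we have
$$
\mathcal Df=\dv(f\mathbf y/y^2)-Nf/y^2,
$$
where $|f/y|\leq\jy^{-2}\|f\|_*$ and
$|f/y^2|\leq y^{-1/4}\jy^{-11/4}\|f\|_*$. This gives the bounds
$C_Ls^{-1/2}\jy^{-2}\|f\|_*$ for $S(s)\mathcal Df$ and
$C_Ls^{-1}\jy^{-2}\|f\|_*$ for its gradient. The H\"older bound follows by
interpolation. For the last estimate, use
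$|\mathcal Df|\leq y^{-1/4}\jy^{-11/4}\|yf_y\|_*$.
\end{proof}

\begin{lem}\label{L4}
Suppose that $|W(s)|_1\leq v_*/2$ on $[0,L]$, and that
$\phi_s+(v+W)y\phi_y+\omega\phi=f$ with $\omega(y,s)\geq-1/L$. Writing
$\{\phi\}=\sup y^{-1/2}|\phi|$, we have
$$
\{\phi(s)\}\leq3e^{-v_*s/4}\{\phi(0)\}+3\int_0^s\{f(s')\}\,ds' .
$$
\end{lem}
\begin{proof}
The characteristics $dy/ds=(v+W)y$ satisfy
$y(s')\leq e^{-v_*(s-s')/2}y(s)$ for $s'\leq s$. We integrate along them.
\end{proof}

Since $y=0$ is a characteristic, Lemma \ref{L4} applied to $z-z(0,s)$
estimates $|z|_0$. The linearization of (\ref{W})--(\ref{z}) consists of
(\ref{W}) with $H(g)$ replaced by $g$, and of
$$
z_s+vyz_y+\gamma Qz=BW:=(\gamma yU-K)W-\gamma NW(0,s)+\gamma^2Q\chi .
$$
By (\ref{b1})--(\ref{b2}), $|BW|_0\leq C|W|_0$, with $BW$ measured in the
norm for $z$. Hence Lemmas \ref{L3}--\ref{L4} and Duhamel's formula give a
unique solution of the linearized system with $|Z(s)|_0\leq C_L|Z(0)|_0$.
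Let $T:X_0\to X_0$ be the map $Z(0)\mapsto Z(L)$. Let
$\mathcal C\subset X_1$ be the space of smooth compactly supported pairs
which are constant near $y=0$.

\begin{prop}\label{P3}
Let $L$ be large. There are numbers $0<\kappa_-<\kappa<\kappa_+$ with
$\kappa\in(\frac12,1)$, a projection $\Pi$ commuting with $T$ whose range
$E$ has finite dimension, and an equivalent norm $\|\cdot\|$ on $X_0$,
such that
$$
\|TZ\|\geq\kappa_+\|Z\|\ \textrm{ on }E,\qquad
\|TZ\|\leq\kappa_-\|Z\|\ \textrm{ on }\ker\Pi .
$$
Moreover, there is a linear map $J:E\to\mathcal C$ with
$\Pi J=\mathrm{id}$.
\end{prop}
\begin{proof}
Let $R(s)$ be the solution operator of $z_s+vyz_y+\gamma Qz=0$, and put
$$
T_0(z,W)=\big(R(L)(z-z(0)),\ S(L)W\big).
$$
By Lemmas \ref{L3}--\ref{L4}, $T_0$ has norm at most $\frac14$ on $X_0$
for large $L$.

Let $X^*$ be the space of pairs with norm
$$
\sup|z|+[z]_{3/4}+\sup\jy^2|W|+[W]_{3/4}.
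$$
These exponents are strictly better than those of $X_0$, both locally and
at infinity. By the Ascoli-Arzel\`a theorem, $X^*$ is compactly embedded
in $X_0$. By truncation and mollification, it lies in the closure
$\overline{\mathcal C}$ of $\mathcal C$ in $X_0$.

We claim that $T-T_0$ is bounded from $X_0$ to $X^*$. Let
$|Z(0)|_0\leq1$. The second component of $(T-T_0)Z(0)$ is
$-\int_0^LS(L-s)\mathcal D(Qg)\,ds$, which is controlled by Lemma
\ref{L3} and (\ref{star}). The same lemma bounds $W(s)$, and hence
$BW(s)$, by $C_Ls^{-1/2}$ in $C^{3/4}([0,\infty))$. The operators $R(s)$,
$s\leq L$, are bounded on $C^{3/4}$, because $vy$ and $Q$ are Lipschitz.
Thus the first component,
$$
z(0,0)R(L)1+\int_0^LR(L-s)BW(s)\,ds,
$$
is bounded in $C^{3/4}$. This proves the claim.

Therefore the spectrum of $T$ outside the closed disc of radius $\frac14$
consists of isolated eigenvalues of finite multiplicity. Choose
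$\kappa\in(\frac12,1)$ such that no eigenvalue has modulus $\kappa$. Let
$\Pi$ be the Riesz projection for the eigenvalues of larger modulus. The
spectral radius formula provides the norm $\|\cdot\|$.

Finally, $T_0\mathcal C\subset X^*$. So $T$ preserves
$\overline{\mathcal C}$, and it induces an operator of norm at most
$\frac14$ on $X_0/\overline{\mathcal C}$. The generalized eigenvectors
which span $E$ must vanish in this quotient, that is,
$E\subset\overline{\mathcal C}$. Hence $\Pi\mathcal C$ is dense in $E$,
and so equal to $E$. This gives $J$.
\end{proof}

\begin{prop}\label{P4}
Let $L$ be large. If $|Z|_1$ is small enough, depending on $L$, then
(\ref{W})--(\ref{z}) has a solution $Z(s)$ on $[0,L]$ with $Z(0)=Z$. Any
two of these solutions satisfy
\begin{equation}\label{n1}
|Z(s)|_1\leq C_L|Z|_1,\qquad|Z(s)-\tilde Z(s)|_0\leq C_L|Z-\tilde Z|_0 .
\end{equation}
The map $\Phi(Z)=Z(L)$ satisfies
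\begin{equation}\label{n2}
|\Phi(Z)-TZ|_0\leq C_L|Z|_1^2,
\end{equation}
\begin{equation}\label{n3}
|\Phi(Z)|_1\leq\tfrac14|Z|_1+C_L|Z|_0 .
\end{equation}
\end{prop}
\begin{proof}
We measure $G$ in the norms for $z$. On the unit ball of $X_1$,
(\ref{b1})--(\ref{b2}) and (\ref{star}) give
$$
|G|_1+\|QH(g)\|_*+\|y(QH(g))_y\|_*\leq C|Z|_1,
$$
$$
|G-\tilde G|_0+\|Q(H(g)-H(\tilde g))\|_*+\{(W-\tilde W)y\tilde z_y\}
\leq C|Z-\tilde Z|_0 .
$$
By (\ref{z}), the function $\phi=vyz_y$ satisfies
\begin{equation}\label{q}
\phi_s+(v+W)y\phi_y+vy(W/v)_y\,\phi=vyG_y .
\end{equation}
Here $|vy(W/v)_y|\leq C|W|_1\leq1/L$ for small $W$, and $\{\phi\}$ is
comparable to $\sup y^{1/2}|z_y|$.

Start from $Z^0=0$. Define $Z^{j+1}$, with initial value $Z$, by
evaluating at $Z^j$ the transport velocity in (\ref{z}) and the right
hand sides of (\ref{W})--(\ref{z}). As long as the iterates are small,
Lemmas \ref{L3}--\ref{L4} yield
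\begin{align*}
|Z^{j+1}(s)|_1&\leq C|Z|_1+C_L\int_0^s(s-s')^{-7/8}|Z^j(s')|_1\,ds',\\
|(Z^{j+1}-Z^j)(s)|_0&\leq
C_L\int_0^s(s-s')^{-7/8}|(Z^j-Z^{j-1})(s')|_0\,ds' .
\end{align*}
With a weight $e^{-ms}$ and $m$ large, the integral operator has norm at
most $\frac12$. So the iterates stay in a ball of radius $C_L|Z|_1$ in
$X_1$, and they converge in $X_0$ to a solution. The same estimates give
(\ref{n1}).

The difference between this solution and the linear one solves the
linearized system with zero data and with the additional sources
$$
-Wyz_y+\gamma y^2W^2-\gamma Q(H(g)-g)\qquad\textrm{and}\qquad
-\mathcal D\big(Q(H(g)-g)\big).
$$
We have $|H(g)-g|\leq Cg^2\leq C_L\jy|Z|_1^2$. Hence the first source is
$O(|Z|_1^2)$ in the norm $\{\cdot\}$, and
$\|Q(H(g)-g)\|_*\leq C_L|Z|_1^2$. This proves (\ref{n2}).

To prove (\ref{n3}), let $\tau\in(0,1)$ and split Duhamel's integral for
$W$ at $s-s'=\tau$. Lemma \ref{L3} and (\ref{n1}) with $\tilde Z=0$ give
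$$
|W(s)|_1\leq C_L(s^{-1/2}+\tau^{-1})|Z|_0+C_L\tau^{3/8}|Z|_1 .
$$
The only term of $vyG_y$ which contains $z_y$ is $-\gamma QH'(g)\phi$. We
move it to the left of (\ref{q}), where it has the good sign. The rest of
$vyG_y$ is bounded in $\{\cdot\}$ by $C(|z(s)|_0+|W(s)|_1)$. By Lemma
\ref{L4},
$$
|\Phi(Z)|_1\leq\big(Ce^{-v_*L/4}+C_L\tau^{3/8}\big)|Z|_1
+C_L\tau^{-1}|Z|_0,
$$
with $C$ independent of $L$. We choose first $L$ and then $\tau$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}
Take the profile from Proposition \ref{P1} for Theorem \ref{T1}, and from
Proposition \ref{P2} for Theorem \ref{T2}. Fix $L$ as in Propositions
\ref{P3}--\ref{P4}.

First, we choose a family of initial data. Let $\varphi$ be smooth, with
$0\leq\varphi\leq1$, $\varphi=0$ on $[0,1]$ and $\varphi=1$ on
$[2,\infty)$. For small $\delta>0$, put
$$
\bar g=-\delta y^{1/2}\varphi(\delta^2y),\qquad
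\bar W=-\varphi(\delta^2y)\frac Uy,\qquad
\bar Z=(\bar g+\gamma\chi[\bar W],\ \bar W).
$$
By (\ref{b1}), $|\bar Z|_1\leq C\delta$. For $w\in E$ with
$\|w\|\leq\delta$, define
$$
Z_0(w)=\bar Z+J(w-\Pi\bar Z),\qquad Z_{j+1}(w)=\Phi(Z_j(w)).
$$
Then $\Pi Z_0=w$ and $|Z_0|_1\leq C\delta$.

Second, we select $w$. There are constants $M_1$ and $M_2$, independent
of $\delta$ and $n$, with the following property. If
$\|\Pi Z_j\|\leq\delta\kappa^j$ for all $j\leq n$, then
\begin{equation}\label{ind}
\|(1-\Pi)Z_j\|\leq M_1\delta\kappa^j,\qquad
|Z_j|_1\leq M_2\delta\kappa^j\qquad(j\leq n+1).
\end{equation}
Indeed, by Propositions \ref{P3}--\ref{P4} the induction step only needs
$$
\tfrac14M_2+C(1+M_1)\leq\kappa M_2,\qquad
\kappa_-M_1+CM_2^2\delta\leq\kappa M_1 .
$$
We choose $M_1$ large enough for $j=0$, then $M_2$, and then $\delta$.
Under the same hypothesis, (\ref{n2}) gives for small $\delta$
\begin{equation}\label{exp}
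\|\Pi Z_{j+1}-T\Pi Z_j\|\leq C\delta^2\kappa^j
<(\kappa_+-\kappa)\delta\kappa^j\qquad(j\leq n).
\end{equation}

Let
$$
B_n=\{w\in E:\ \|\Pi Z_j(w)\|<\delta\kappa^j\ \textrm{ for all }j\leq n\}.
$$
By (\ref{n1}), (\ref{ind}) and induction, $B_n$ is open, and
$Z_0,\dots,Z_{n+1}$ are continuous from $\overline{B_n}$ to $X_0$. If
$w\in\overline{B_n}$ and $\|\Pi Z_j\|=\delta\kappa^j$ for some $j\leq n$,
then (\ref{exp}) gives $\|\Pi Z_{j+1}\|>\delta\kappa^{j+1}$, which forces
$j=n$. Hence $\|\Pi Z_n\|=\delta\kappa^n$ on $\partial B_n$. Using
excision, and then (\ref{exp}) on $\partial B_n$, we find that the Brouwer
degrees at $0$ satisfy
\begin{align*}
\deg(\Pi Z_{n+1},B_{n+1})&=\deg(\Pi Z_{n+1},B_n)\\
&=\deg(T\Pi Z_n,B_n)=\pm\deg(\Pi Z_n,B_n).
\end{align*}
For $n=0$ the degree is $1$. So the nested compact sets $\overline{B_n}$
are nonempty, and we take $w$ in their intersection. (If $E=\{0\}$, take
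$w=0$.) By (\ref{ind}) and (\ref{n1}), we obtain a solution of
(\ref{W})--(\ref{z}) for all $s\geq0$, with
\begin{equation}\label{dec}
|Z(s)|_1\leq C\delta e^{-\alpha s},\qquad\alpha=-\frac{\ln\kappa}L>0 .
\end{equation}

Third, we return to the original variables. The function $g$ satisfies
(\ref{g}), whose right hand side is bounded by $C|W|_1$. By (\ref{dec}),
$g$ varies by at most $C\delta$ along each characteristic. Initially
$|g-\bar g|\leq C\delta$ and $\bar g\leq0$. Hence $g\leq1$ everywhere, so
$H(g)=e^g-1$, and (\ref{ans}) with $\rho=P^{1/\gamma}$ solves (\ref{sys})
on $[0,1)$. The equations hold across $x=0$, because $P$ and $u$ are
Lipschitz in $x$.

The initial velocity has compact support by the choice of $\bar W$. It is
$C^2$, since (\ref{ode}) gives $\dot\sigma,\ddot\sigma=O(y^{3/2})$ at the
origin. Also $P(\rho_0)\in C^1$, since $k>1$. Let $t\leq T'<1$. The bound
along characteristics gives $g\leq C-y^{1/2}/C$, with $C$ depending on
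$\delta$ and $T'$. Therefore
$$
\rho\leq C|x|^{k/\gamma}e^{-|x|^{1/2}/C},\qquad
|\nabla\rho|=\frac{\rho\,|K+yg_y|}{\gamma|x|}
\leq C\rho\,\frac{1+|x|^{1/2}}{|x|}.
$$
Thus $\rho\in L^\infty(0,T';L^1\cap W^{1,q})$ for some $q>N$, and
$\nabla P\in L^\infty(0,T';L^1\cap L^\infty)$. The velocity is a bounded
solution of $u_t-\Delta u=-\nabla P$ with data in $C_c^2$. By the $L^q$
theory of the heat equation, $(\rho,u)$ is a strong solution.

Since $Q|e^g-1|+|yW|\leq C|Z(s)|_1$, (\ref{dec}) gives (\ref{conv}). For
small $\delta$, it also gives (\ref{rate}). This proves Theorem \ref{T1}.

In the setting of Theorem \ref{T2}, $Q$ and $U/y$ are smooth functions of
$y^2$. Differentiating (\ref{ode}) shows that all their derivatives grow
at most polynomially. Since $J$ takes values in $\mathcal C$, it follows
that $P(\rho_0)$ is a Schwartz function and $u_0\in C_c^\infty$. The pair
$(P,u)$ solves
$$
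P_t+u\cdot\nabla P+\gamma P\dv u=0,\qquad u_t-\Delta u+\nabla P=0 .
$$
For every large $m$, this system has a local $H^m$ solution, which agrees
with ours by the $L^2$ estimate for differences. The standard commutator
estimate gives
$$
\frac d{dt}\|(P,u)\|_{H^m}^2\leq
C_m\big(1+\|\nabla u\|_{L^\infty}+\|P\|_{W^{1,\infty}}^2\big)
\|(P,u)\|_{H^m}^2 .
$$
The coefficient is bounded on $[0,T']$ for each $T'<1$. So $(P,u)$ stays
smooth on $[0,1)$, and Theorem \ref{T2} follows.
{\hfill$\square$\medskip}

\section{Non-existence of profiles}\label{S6}
\noindent\textbf{Proof of Theorem \ref{T3}.}
Existence under (\ref{cond}) is Proposition \ref{P1}. Suppose now that
$3\leq N\leq4+2/\gamma$ and that $(Q,U)$ is a profile. We still have
$\theta=N/2-1/\gamma>0$. The second equation of (\ref{prof}) can be
written as
$$
(y^NvQ^{1/\gamma})'=\theta y^{N-1}Q^{1/\gamma},
$$
so $v>0$ for $y>0$.

If $D(0)>-1/\gamma$, then $v(0)=\frac12+D(0)/N>0$, and $yQ'/Q$ has a
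negative limit at $0$. This is impossible, since $Q$ is bounded. Hence
$D(0)\leq-1/\gamma$ and $c=Q(0)-D(0)\geq1/\gamma$. Put
$$
j=\frac\gamma{\gamma+1},\qquad
D_1=-\frac1{\gamma(\gamma+1)}=2-j-\frac1j .
$$
Then $1+\gamma D_1=j$, $D(0)<D_1<0$, $c+D_1>0$ and $N-2\leq2/j$.

Assume that $D$ reaches $D_1$, and let $y$ be the first point where it
does. There $U=y^{1-N}\int_0^yDr^{N-1}dr<0$, so $\omega:=\frac12-v>0$, and
$$
Q=c+D_1+\frac{\omega y^2}2>\frac{\omega y^2}2 .
$$
Differentiating the first equation of (\ref{prof}), we obtain at this
point
\begin{align*}
yD'&=-\frac{jQ}v+\frac{y^2}2\big(D_1+(N-2)\omega\big)\\
&<\frac{y^2}2\Big(D_1+\frac{2\omega}j-\frac{j\omega}v\Big)
=\frac{y^2}2\Big(2-\frac{2v}j-\frac j{2v}\Big)\leq0 .
\end{align*}
This contradicts the choice of $y$. Therefore $D<D_1$ everywhere, and
$U\leq D_1y/N$. So $U$ does not tend to $0$ at infinity, and no profile
exists.
{\hfill$\square$\medskip}

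\end{document}
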